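\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\Sb}{\mathcal S}
\newcommand{\Y}{\mathcal Y_g}
\newcommand{\dg}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Nonexistence and multiplicity for the constraint equations]
{Generic Nonexistence and Unbounded Multiplicity for the Vacuum Einstein
Conformal Constraint Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

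\begin{abstract}
We study the vacuum conformal constraint equations on a closed manifold without
conformal Killing fields, with mean curvature $\tau^a$, where $\tau>0$ and $a$
is large. We refine an alternative of T.~C.~Nguyen by means of a degree, and
show that this degree vanishes for every Morse function $\tau$. Large multiples
of a given TT-tensor then admit no solution. In the Yamabe-positive case there
is a solution with $\sigma\equiv0$, and there are two for every small
$\sigma\not\equiv0$. Such results were known under a condition that forces the
manifold to be a sphere. An example shows that the nonexistence theorem does not
extend to all nonconstant $\tau$. Nevertheless, for every nonconstant $\tau$, in
every Yamabe class and on every manifold other than a sphere, the number of
solutions is unbounded as $\sigma$ varies.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
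Let $M$ be a closed connected manifold of dimension $n\ge3$. A metric $\hat g$
and a symmetric $2$-tensor $\hat K$ on $M$ are initial data for a vacuum
space-time when
\[
R_{\hat g}-|\hat K|_{\hat g}^2+(\operatorname{tr}_{\hat g}\hat K)^2=0,\qquad
\Div_{\hat g}\hat K-d\operatorname{tr}_{\hat g}\hat K=0 .
\]
The conformal method (see \cite{BI}) starts from seed data $(g,\tau,\sigma)$: a
metric, a function and a TT-tensor, that is, a symmetric trace-free and
divergence-free $2$-tensor. It seeks a solution of the form
\[
\hat g=\varphi^{N-2}g,\qquad
\hat K=\frac\tau n\varphi^{N-2}g+\varphi^{-2}(\sigma+LW),
\]
where $N=\frac{2n}{n-2}$ and
$LW_{ij}=\nabla_iW_j+\nabla_jW_i-\frac2n(\Div W)g_{ij}$. Put
\[
c_n=\frac{4(n-1)}{n-2},\qquad \kappa=\sqrt{\frac{n-1}n},\qquad
P=-\tfrac12L^*L=\Div L,
\]
and let $\Delta$ be the nonnegative Laplacian. The function $\varphi>0$ and the
$1$-form $W$ must solve the \emph{conformal constraint equations}
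\begin{subequations}\label{CE}
\begin{align}
c_n\Delta\varphi+R\varphi&=-\kappa^2\tau^2\varphi^{N-1}+|\sigma+LW|^2\varphi^{-N-1},\\
PW&=\kappa^2\varphi^Nd\tau .
\end{align}
\end{subequations}

For constant $\tau$, Isenberg \cite{Is} determined when \eqref{CE} is solvable,
in terms of the Yamabe invariant $\Y$. For general $\tau$, a solution exists if
$\Y>0$ and $\sigma\not\equiv0$ is small \cite{HNT,Ma09}. If $\tau>0$, Dahl,
Gicquaud and Humbert \cite{DGH} proved existence provided that
\begin{equation}\label{alpha}
PV=\alpha\kappa|LV|\frac{d\tau}\tau
\end{equation}
has no nontrivial solution for any $\alpha\in(0,1]$. In this article,
\emph{the limit equation} means \eqref{alpha} with $\alpha=1$.

Nguyen \cite[Theorem 1.1]{Ng} showed that only $\alpha=1$ is needed if one
allows a third alternative. For $\Y>0$, this alternative is that \eqref{CE} has
a solution with $\sigma\equiv0$, and two solutions for $(g,t_i\tau,\sigma)$ along
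a sequence $t_i\to0$. He showed that it occurs for $\tau^a$, with $a$ large,
when
\begin{equation}\label{Ngcond}
\Bigl|L\Bigl(\frac{d\tau}\tau\Bigr)\Bigr|\le c\Bigl|\frac{d\tau}\tau\Bigr|^2 .
\end{equation}
This came from a nonexistence theorem for $(g,\tau^a,k\sigma)$, with $k$ large
and $\sigma$ supported away from the critical points of $\tau$. In \cite{Ng2}
he obtained two solutions for every $\sigma\not\equiv0$ and all small $t$, still
assuming \eqref{Ngcond} and $\Y>0$. Earlier, Maxwell \cite{Ma11} had found
nonuniqueness for symmetric data on a flat torus. Anderson \cite{An} studied
\eqref{CE} by mod $2$ intersection theory and related it to the limit equation.

Condition \eqref{Ngcond} is not generic. We shall see that for smooth data with
$\tau$ nonconstant it even forces $M$ to be a sphere. The computations of Dilts,
Holst, Kozareva and Maxwell \cite{DHKM} suggest that solutions with
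$\sigma\equiv0$ exist without it; see also the recent discussion in \cite{CN}.
We prove this for generic $\tau$ and arbitrary $g$ without conformal Killing
fields, and then treat all nonconstant $\tau$.

\subsection{Statement of results}
We assume throughout, as in \cite{Ng}, that for some $p>n$
\begin{equation}\label{data}
g\in C^2,\quad \tau,\sigma\in W^{1,p},\quad \tau>0,\quad
(M,g)\text{ has no conformal Killing vector field.}
\end{equation}
Solutions are sought in $W^{2,p}_+\times W^{2,p}$. The case $\tau<0$ follows by
changing the signs of $\tau,\sigma,W$. When the limit equation has no nontrivial
solution, let $\dg(g,\tau)\in\mathbb Z$ be the Leray--Schauder degree of
\[
\zeta\longmapsto\zeta-LP^{-1}\Bigl(\kappa|\zeta|\frac{d\tau}\tau\Bigr)
\]
on the unit ball of the space of continuous trace-free symmetric $2$-tensors.

\begin{Theorem}\label{thm:degree}
Assume \eqref{data}, and suppose that the limit equation has no nontrivial
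solution.
\begin{itemize}
\item[(i)] For every $\sigma\not\equiv0$ the set of solutions of \eqref{CE} is
compact. It is nonempty if $\dg(g,\tau)\ne0$.
\item[(ii)] If $\dg(g,\tau)\neq1$, then \eqref{alpha} has a nontrivial solution
for some $\alpha\in(0,1)$.
\item[(iii)] If $\dg(g,\tau)\ne1$ and $\Y>0$, then \eqref{CE} has a solution for
$\sigma\equiv0$, and at least two solutions for every $\sigma\not\equiv0$ with
$\|\sigma\|_{L^\infty}$ small enough. The same holds, for any sign of $\Y$, if
$R$ is replaced by a positive continuous function.
\end{itemize}
\end{Theorem}

By scaling, the data $(g,t\tau,\sigma)$ and $(g,\tau,t^{n-1}\sigma)$ are
equivalent. Since $\dg$ cannot equal both $0$ and $1$, Theorem \ref{thm:degree}
contains \cite[Theorem 1.1]{Ng}, with an alternative that no longer depends on
$\sigma$. Its use is that $\dg$ can be computed for an open dense set of
functions $\tau$, raised to a large power.

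\begin{Theorem}[\textbf{Nonexistence for generic mean curvature}]\label{thm:morse}
Assume \eqref{data}, with $g$ smooth and $\tau$ a smooth Morse function.
\begin{itemize}
\item[(i)] For all large $a$, the limit equation for $(g,\tau^a)$ has no
nontrivial solution, and $\dg(g,\tau^a)=0$.
\item[(ii)] For every $\sigma\not\equiv0$ there is $a_1$ such that, for each
$a\ge a_1$, the system \eqref{CE} for $(g,\tau^a,k\sigma)$ has no solution when
$|k|$ is large enough.
\end{itemize}
\end{Theorem}

Neither \eqref{Ngcond} nor a condition on the support of $\sigma$ is needed.
The two theorems give at once:

\begin{Corollary}[\textbf{Zero and small TT-tensors}]\label{cor}
Let $(g,\tau)$ be as in Theorem \ref{thm:morse}. The limit equation for
$(g,\tau^{a_*})$ has a nontrivial solution for some $a_*>0$. If $\Y>0$ and $a$ is
large, then \eqref{CE} has a solution for $(g,\tau^a,0)$, and at least two for
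$(g,\tau^a,\sigma)$ whenever $\sigma\not\equiv0$ is small enough in $L^\infty$.
\end{Corollary}

One would like to replace ``Morse'' by ``nonconstant'' in Theorem
\ref{thm:morse}. Both assertions then become false.

\begin{Theorem}[\textbf{A counterexample}]\label{thm:sol}
There are smooth data $(g,\tau,\sigma)$ satisfying \eqref{data} on a closed
$3$-manifold, with $\tau$ nonconstant and $\sigma\not\equiv0$, such that:
\begin{itemize}
\item[(i)] for an unbounded set of $a>0$, the limit equation for $(g,\tau^a)$ has
a nontrivial solution;
\item[(ii)] for an unbounded set of $a>0$, the system \eqref{CE} for
$(g,\tau^a,k\sigma)$ has a solution for every $k\in\mathbb R$.
\end{itemize}
\end{Theorem}

The failure of unique solvability, on the other hand, needs no genericity of
$\tau$.

\begin{Theorem}[\textbf{Unbounded multiplicity}]\label{thm:all}
Assume \eqref{data}, with $g$ and $\tau$ smooth and $\tau$ nonconstant. There is
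$a_0$ for which at least one of the following holds.
\begin{itemize}
\item[(i)] For every $a\ge a_0$ and every integer $J$, there is a smooth TT-tensor
$\sigma\not\equiv0$ such that \eqref{CE} for $(g,\tau^a,k\sigma)$ has at least $J$
solutions for all large $k$.
\item[(ii)] $M$ is homeomorphic to $\mathbb S^n$. If moreover no open subset of
$M$ carries a nonzero conformal Killing field, then for every $a\ge a_0$ the
degree $\dg(g,\tau^a)$ is defined and zero, and for every $\sigma\not\equiv0$ the
system \eqref{CE} for $(g,\tau^a,k\sigma)$ has no solution when $|k|$ is large.
\end{itemize}
\end{Theorem}

The extra condition in (ii) holds for generic metrics \cite{BCS}. For such a
metric on any manifold, and any nonconstant $\tau$, the conformal method
therefore fails to be uniquely solvable for all large $a$. If $\Y>0$, uniqueness
itself always fails. To our knowledge, nonuniqueness for \eqref{CE} had not been
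proved for any metric with $\Y<0$. Assertion (i) also shows that, except possibly
on spheres, $a_1$ must depend on $\sigma$ in Theorem \ref{thm:morse}.

We do not know whether Corollary \ref{cor} holds for every nonconstant $\tau$,
and we do not treat mean curvatures with zeros.

After the preliminaries, Theorem \ref{thm:degree} is proved in Section
\ref{sec:degree}, Theorems \ref{thm:morse} and \ref{thm:sol} in Section
\ref{sec:app}, and Theorem \ref{thm:all} in Section \ref{sec:all}.

\section{Preliminaries}
Let $\Sb$ be the bundle of trace-free symmetric $2$-tensors and $\B$ the Banach
space of its continuous sections. We write $\|\cdot\|$ for the supremum norm and
identify $1$-forms with vector fields. For sections $S$ of $\Sb$,
\begin{equation}\label{ibp}
\int_M\langle S,LX\rangle=-2\int_M\langle\Div S,X\rangle .
\end{equation}
By \eqref{data}, $P:W^{2,p}\to L^p$ is an isomorphism, so $LP^{-1}:L^p\to\B$ is
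compact. Set
\[
\K u=LP^{-1}\Bigl(\kappa u\frac{d\tau}\tau\Bigr),\qquad
\Pi S=S-LP^{-1}\Div S .
\]
The operator $\K:L^\infty\to\B$ is compact and maps weak-$*$ convergent sequences
to uniformly convergent ones. The operator $\Pi$ is the $L^2$-orthogonal
projection onto TT-tensors.

For continuous $w\ge0$, consider the Lichnerowicz equation
\begin{equation}\label{Lich}
c_n\Delta\varphi+R\varphi+\kappa^2\tau^2\varphi^{N-1}=w^2\varphi^{-N-1}.
\end{equation}
We use the following facts (\cite{Is,Ma05}; see \cite[Section 2]{Ng}). There is a
unique positive solution $\varphi_w\in W^{2,p}$, unless $w\equiv0$ and $\Y\ge0$.
In that case there is none, and we put $\varphi_w=0$. Every positive
supersolution is at least $\varphi_w$, so $\varphi_w$ is nondecreasing in $w$.
If $R$ is replaced by a positive continuous function, the same statements hold
as in the case $\Y>0$. Define
\[
\Lambda(w)=\kappa\tau\varphi_w^N .
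\]

\begin{Lemma}\label{lem:Lich}
\begin{itemize}
\item[(a)] $\Lambda$ is continuous for the supremum norm. If $w_j\to w$ and
$\varphi_w>0$, then $\varphi_{w_j}\to\varphi_w$ in $W^{2,p}$.
\item[(b)] If $\Y>0$, then $\|\Lambda(w)\|\le C\|w\|^{n/(n-1)}$.
\item[(c)] Let $k_j\to\infty$. If $w_j\to w$ uniformly, then
$k_j^{-1}\Lambda(k_jw_j)\to w$ uniformly. If $(w_j)$ is only bounded, then
$k_j^{-1}\Lambda(k_jw_j)$ is bounded.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $w_j\to w$ with $\varphi_w>0$. For small $\eps$ and large $j$ we have
$0<\varphi_{(w-\eps)_+}\le\varphi_{w_j}\le\varphi_{w+1}$. So $(\varphi_{w_j})$ is
bounded in $W^{2,p}$, and by uniqueness its only uniform limit point is
$\varphi_w$. The equation then gives convergence in $W^{2,p}$.

If $\Y\ge0$, let $\phi>0$ be a first eigenfunction of $c_n\Delta+R$. Its
eigenvalue $\mu$ is nonnegative, and positive if $\Y>0$. The function $t\phi$ is
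a supersolution when
$\mu(t\phi)^{N+2}+\kappa^2\tau^2(t\phi)^{2N}\ge\|w\|^2$. This gives continuity at
$w=0$. It also gives (b), since $\frac{2N}{N+2}=\frac n{n-1}$.

For (c) we use barriers, as in \cite{Ng}. The function
$\psi_j=k_j^{-1/N}\varphi_{k_jw_j}$ satisfies
\begin{equation}\label{resc}
k_j^{-2/n}\psi_j^{N+1}(c_n\Delta\psi_j+R\psi_j)+(\kappa\tau\psi_j^N)^2=w_j^2 .
\end{equation}
Fix $\eps>0$ and take $j$ so large that $\|w_j-w\|\le\eps$. Choose smooth
$\psi^+>0$ and $\psi^-\ge0$ with
\[
w+2\eps\le\kappa\tau(\psi^+)^N\le w+3\eps,\qquad
(w-3\eps)_+\le\kappa\tau(\psi^-)^N\le(w-2\eps)_+ .
\]
Constants do this locally, and we patch them by a partition of unity. For large
$j$, $\psi^+$ is a supersolution of \eqref{resc}, so $\psi_j\le\psi^+$.

Suppose that $\psi^--\psi_j$ has a positive maximum at $x$. Then
$\psi^-(x)>0$, so $w_j(x)>\eps$ and $\psi_j>0$. Both Laplacians are continuous,
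and the maximum principle gives $\Delta\psi_j(x)\le\Delta\psi^-(x)$. By
\eqref{resc}, $w_j^2\le Ck_j^{-2/n}+(w_j-\eps)^2$ at $x$, which is impossible for
large $j$. Hence $|\kappa\tau\psi_j^N-w|\le3\eps$. The last statement follows by
monotonicity.
\end{proof}

Let $T$ be a continuous compact map of a Banach space, with no fixed point on the
boundary of a bounded open set $U$. We write $\ind(T,U)=\deg(I-T,U,0)$; see
\cite{De} for the properties of the degree. For such maps, $T_j\to T$ will mean
that $\bigcup_jT_j(B)$ is precompact for every bounded $B$, and that
$T_j(\zeta_j)\to T(\zeta)$ whenever $\zeta_j\to\zeta$.

\begin{Lemma}\label{lem:stab}
If $T_j\to T$ and $\ind(T,U)$ is defined, then $\ind(T_j,U)$ is defined and equal
to it for large $j$.
\end{Lemma}

\begin{proof}
Otherwise, for infinitely many $j$, some convex combination of $T_j$ and $T$ has
a fixed point $\zeta_j\in\partial U$. A subsequence converges to a fixed point of
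$T$ on $\partial U$.
\end{proof}

Finally, let $g$ be smooth. A smooth section $Z$ of $\Sb$ is \emph{layered} if
$Z(\nabla\psi,\cdot)=0$ for some smooth function $\psi$, defined and without
critical points near the support of $Z$. In normal coordinates around a point,
put
\[
\Sb^i=\{E\in\Sb: E(\nabla x^i,\cdot)=0\}.
\]
Compactly supported smooth sections of these bundles are layered. Since $n\ge3$,
at the origin each of $dx^jdx^k$ and $(dx^j)^2-(dx^k)^2$, $j\ne k$, lies in some
$\Sb^i$. So the $\Sb^i$ span $\Sb$ at the origin, and hence near it.

\begin{Lemma}\label{lem:osc}
Let $Z$ be layered, let $h$ be smooth and $1$-periodic with mean zero, and put
$Z_j=h(j\psi)Z$. Then $\|\Pi Z_j-Z_j\|\to0$. For every continuous
$F:\Sb\to\mathbb R$, the functions $F(Z_j)$ converge weak-$*$ to
$\int_0^1F(h(s)Z)\,ds$.
\end{Lemma}

\begin{proof}
The second statement is periodic averaging, with $\psi$ as a local coordinate.
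Likewise $\Div Z_j=h(j\psi)\Div Z$ tends weakly to $0$ in $L^p$. Therefore
$LP^{-1}\Div Z_j\to0$ in $\B$.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}\label{sec:degree}
Steps 1 and 2 do not use the hypothesis on the limit equation, and will be needed
again later.

\medskip
\emph{\textbf{Step 1.} A fixed point problem.} Define continuous compact maps of
$\B$ by
\[
T_\sigma(\zeta)=\K\Lambda(|\sigma+\zeta|),\qquad H_\sigma(\zeta)=\K|\sigma+\zeta| .
\]
If $(\varphi,W)$ solves \eqref{CE}, then $LW$ is a fixed point of $T_\sigma$.
Conversely, a fixed point has the form $\zeta=LW$, and it gives the solution
$(\varphi_{|\sigma+\zeta|},W)$ as soon as $\sigma+\zeta\not\equiv0$. By
\eqref{ibp}, $\sigma$ and $LW$ are orthogonal in $L^2$, so this can fail only if
$\sigma\equiv\zeta\equiv0$. In the same way, the fixed points of $H_0$ are the
tensors $LV$ with $V$ a solution of the limit equation. By definition,
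$\dg(g,\tau)=\ind(H_0,B_1)$, where $B_r$ is the open ball of radius $r$ in $\B$.

\medskip
\emph{\textbf{Step 2.} Behaviour at infinity.} Lemma \ref{lem:Lich}(c) shows that
\begin{equation}\label{blow}
\gamma_j^{-1}T_{\sigma_j}(\gamma_j\,\cdot)\to H_{\bar\sigma}
\qquad\text{if $\gamma_j\to\infty$ and $\sigma_j/\gamma_j\to\bar\sigma$ in $\B$.}
\end{equation}
Suppose that $\zeta_j=T_{\sigma_j}(\zeta_j)$, that
$\gamma_j=\|\zeta_j\|+\|\sigma_j\|\to\infty$, and that
$\sigma_j/\gamma_j\to\bar\sigma$. Then a subsequence of $\zeta_j/\gamma_j$
converges to some $\zeta$ with
\begin{equation}\label{blow2}
\zeta=\K|\bar\sigma+\zeta|,\qquad\|\zeta\|+\|\bar\sigma\|=1 .
\end{equation}

\medskip
\emph{\textbf{Step 3.} Conclusion.} Assume that $0$ is the only fixed point of
$H_0$, and fix $\sigma$. By \eqref{blow2} with $\bar\sigma=0$, the fixed points of
$T_\sigma$ form a bounded, hence compact, set. For $\sigma\not\equiv0$, Lemma
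\ref{lem:Lich}(a) turns this into compactness in $W^{2,p}_+\times W^{2,p}$. By
\eqref{blow} and Lemma \ref{lem:stab},
\begin{equation}\label{total}
\ind(T_\sigma,B_\gamma)=\dg(g,\tau)\qquad\text{for all large }\gamma .
\end{equation}
This proves (i). If \eqref{alpha} has no nontrivial solution for
$\alpha\in(0,1)$, the homotopy $\alpha H_0$ gives $\dg(g,\tau)=1$. This proves
(ii).

Let $\Y>0$. By Lemma \ref{lem:Lich}(b),
$\|T_\sigma(\zeta)\|\le C(\|\sigma\|+\|\zeta\|)^{n/(n-1)}$. So there is $r>0$ such
that $T_\sigma(\overline B_r)\subset B_r$ whenever $\|\sigma\|\le r$, and then
$\ind(T_\sigma,B_r)=1$. If $\dg(g,\tau)\neq1$, it follows from \eqref{total} that
$T_\sigma$ has a fixed point in $B_r$ and another outside $\overline B_r$. For
$\sigma\not\equiv0$ both give solutions. For $\sigma\equiv0$ the second one does.
If $R$ is replaced by a positive function, Lemma \ref{lem:Lich} holds with the
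same proof and $H_0$ is unchanged. This proves (iii).\qed

\section{Applications of Theorem \ref{thm:degree}}\label{sec:app}
From now on $g$ and $\tau$ are smooth, $\tau$ is nonconstant, and
\[
f=\log\tau,\qquad\Omega=\{df\ne0\}.
\]
The operators $\K,\Lambda,T_\sigma,H_\sigma$ refer to the mean curvature $\tau^a$.
In particular $\Div\K u=a\kappa u\,df$.

\subsection{Test fields}
In \cite{DGH,Ng,Ng2} the limit equation is tested against $df$. We allow a
general vector field. More importantly, we subtract a TT-tensor, which is
orthogonal to every $LV$.

\begin{Proposition}\label{prop:test}
Suppose that a vector field $X\in W^{1,p}$ and a smooth TT-tensor $\eta$ satisfy
\begin{equation}\label{cert}
|LX-\eta|\le c\,df(X)\quad\text{a.e.},
\end{equation}
with $c>0$, and that $\{df(X)>0\}$ is dense in $\Omega$. Let $a>c/(2\kappa)$. Then
the limit equation for $(g,\tau^a)$ has no nontrivial solution, and
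$\dg(g,\tau^a)=0$.

If moreover $\int_M\langle\sigma,\eta\rangle=0$ and $\sigma$ does not vanish
identically on $\Omega$, then \eqref{CE} for $(g,\tau^a,k\sigma)$ has no solution
for large $|k|$.
\end{Proposition}

\begin{proof}
Let $\bar\sigma$ be a TT-tensor orthogonal to $\eta$. Let $u$ be a continuous
function with $u\ge|S|$, where $S=\bar\sigma+\K u$. Since
$\int_M\langle S,\eta\rangle=0$, \eqref{ibp} gives
\[
2a\kappa\int_Mu\,df(X)=-\int_M\langle S,LX-\eta\rangle\le c\int_Mu\,df(X).
\]
Hence $u=0$ where $df(X)>0$, and so on $\Omega$. Then $u\,df\equiv0$. We have shown
that
\begin{equation}\label{van}
u=0\text{ on }\Omega,\qquad\K u\equiv0,\qquad\bar\sigma=0\text{ on }\Omega .
\end{equation}

If $\zeta=\K(|\zeta|+s)$ with $s\in[0,1]$, then \eqref{van} with $\bar\sigma=0$ and
$u=|\zeta|+s$ gives $s=0$ and $\zeta=0$. So $H_0$ has no nonzero fixed point, and
it is homotopic on $B_1$ to a map without fixed points. Thus $\dg(g,\tau^a)=0$.

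If \eqref{CE} had solutions for $k_j\sigma$ with $|k_j|\to\infty$, we would obtain
\eqref{blow2} with $\bar\sigma=t\sigma$ for some $t\in\mathbb R$. Applying
\eqref{van} to $u=|t\sigma+\zeta|$ gives $\zeta=0$ and $t=0$, a contradiction.
\end{proof}

\begin{Remark}
Condition \eqref{Ngcond} is the case $X=\nabla f$, $\eta=0$. Even then, the
proposition weakens the support condition of \cite[Theorem 1.2]{Ng} to
$\sigma|_\Omega\not\equiv0$.
\end{Remark}

\subsection{Proof of Theorem \ref{thm:morse}}
Let $p_1,\dots,p_m$ be the critical points of the Morse function $f$. Fix a
TT-tensor $\sigma$, taking $\sigma=0$ for (i). We construct $X$ and $\eta$ as in
Proposition \ref{prop:test}, with $\eta$ orthogonal to $\sigma$. Since $\Omega$ is
dense, this proves the theorem.

\medskip
\emph{\textbf{Step 1.} The TT-tensor.} On smooth TT-tensors, consider the linear
map
\[
\eta\longmapsto\Bigl(\eta(p_1),\dots,\eta(p_m),\int_M\langle\sigma,\eta\rangle\Bigr).
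\]
Its range is finite-dimensional, hence closed. Take normal coordinates at $p_l$
and a section $Z$ of $\Sb^i$ supported close to $p_l$. By Lemma \ref{lem:osc}, the
images of $\Pi(\cos(2\pi jx^i)Z)$ converge to the vector with entry $Z(p_l)$ in
place $l$ and zeros elsewhere. As the $\Sb^i$ span $\Sb$, the range contains every
vector whose last entry is $0$. So we can choose $\eta$ with
\[
\eta(p_l)=L(df)(p_l)\quad(1\le l\le m),\qquad\int_M\langle\sigma,\eta\rangle=0 .
\]

\emph{\textbf{Step 2.} The vector field.} In normal coordinates at $p_l$ we have
\[
(\eta-L(df))_{ij}=B_{ijk}x^k+O(|x|^2),
\]
with $B$ symmetric and trace-free in $i,j$. Put
\[
Y_k=\tfrac14(B_{kij}+B_{kji}-B_{ijk})x^ix^j .
\]
Then $\partial_iY_j+\partial_jY_i=B_{ijk}x^k$, so
$(LY)_{ij}=B_{ijk}x^k+O(|x|^2)$. By nondegeneracy, $|df|$ is comparable to $|x|$.
We can therefore cut $Y$ off in a ball on which $|Y|\le\frac12|df|$. Let $X$ be
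$\nabla f$ plus the sum of these $m$ fields. Then $df(X)\ge\frac12|df|^2$ on $M$,
and $LX-\eta=O(|x|^2)$ at each $p_l$. By compactness, \eqref{cert} holds for some
$c$.\qed

\subsection{Proof of Theorem \ref{thm:sol}}
\emph{\textbf{Step 1.} The data.} Let $e^{\pm2\ell}$, $\ell>0$, be the eigenvalues
of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $x,y$ be linear
coordinates on $\mathbb R^2$ that diagonalize this matrix. Its mapping torus $M$
is the quotient of $\mathbb R^3$ by a lattice of translations in $(x,y)$ and by
$(t,x,y)\mapsto(t+2\ell,e^{-2\ell}x,e^{2\ell}y)$. It carries the Sol metric and a
TT-tensor,
\[
g=dt^2+e^{2t}dx^2+e^{-2t}dy^2,\qquad\sigma=dx\otimes dy+dy\otimes dx .
\]
We have $\operatorname{Ric}=-2dt^2$, so $\Y<0$. In the orthonormal frame along the
coordinates, $\nabla dt=\operatorname{diag}(0,1,-1)$. The Bochner formula
\[
\tfrac12\int_M|LX|^2=\int_M\bigl(|\nabla X|^2+\tfrac13(\Div X)^2
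-\operatorname{Ric}(X,X)\bigr)
\]
shows that a conformal Killing field $X$ is parallel with $dt(X)=0$. Then
$\nabla_Xdt=0$, so $X=0$.

Let $\tau=e^{f(t)}$, where $f$ is smooth, even and $2\ell$-periodic, and $f'$
changes sign infinitely often in $(0,\ell)$. An example is
$f=e^{-1/s^2}\sin(1/s)$ with $s=\sin^2(\pi t/2\ell)$. For $V=v(t)\,dt$ one finds
$LV=\operatorname{diag}(\frac43v',\,2v-\frac23v',\,-2v-\frac23v')$. Hence
\[
|k\sigma+LV|^2=\tfrac83(v'^2+3v^2)+2k^2,\qquad PV=\tfrac43(v''-3v)\,dt ,
\]
and the limit equation for $\tau^a$ becomes
\begin{equation}\label{ode}
v''-3v=af'\sqrt{v'^2+3v^2}.
\end{equation}
Since $f'$ is odd, a solution on $[0,\ell]$ with $v(0)=v(\ell)=0$ extends to an odd
$2\ell$-periodic solution.

\medskip
\emph{\textbf{Step 2.} Rotation.} Writing $\sqrt3\,v=r\sin\theta$ and
$v'=r\cos\theta$ gives
\[
\theta'=\sqrt3\cos2\theta-af'\sin\theta .
\]
Let $\theta_+$ and $\theta_-$ be the solutions with initial values $0$ and $\pi$.
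By uniqueness, $\theta_+<\theta_-<\theta_++2\pi$. Multiples of $\pi$ are crossed
only upwards. On an interval where $(-1)^if'\le-\delta<0$, and while
$\theta\in[i\pi,(i+1)\pi]$, we have
\[
\theta'\ge\sqrt3+(a\delta-2\sqrt3)|\sin\theta| .
\]
So the time needed there to reach $(i+1)\pi$ tends to $0$ as $a\to\infty$. We can
choose arbitrarily many successive intervals on which $f'$ has alternating signs.
Therefore $\theta_+(\ell)\to\infty$ as $a\to\infty$. By continuity,
$\theta_+(\ell)\in\pi\mathbb Z$ for an unbounded set of $a$, which proves (i).

Similarly, $\theta_+(\ell)+\theta_-(\ell)\in2\pi\mathbb Z$ for an unbounded set of
$a$. Fix such an $a$. Then $\sin\theta_+(\ell)=-\sin\theta_-(\ell)\ne0$. Let $h(s)$
be the value at $\ell$ of the solution of \eqref{ode} with $v(0)=0$, $v'(0)=s$.
The function $h$ is positively homogeneous and $h(1)h(-1)<0$, so its Brouwer
degree is $\pm1$.

\medskip
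\emph{\textbf{Step 3.} Solving the constraint equations.} If $w$ is an even
periodic function of $t$, so is $\varphi_w$. Indeed, \eqref{Lich} can be solved on
the circle between constant barriers, and the solution on $M$ is unique. For
$z\in C^0([0,\ell],\mathbb R^2)$, put
\[
G_0(z)=\sqrt{z_2^2+3z_1^2},\qquad
G(z)=\sqrt{\tfrac38}\,\Lambda\Bigl(\sqrt{\tfrac83G_0(z)^2+2k^2}\Bigr),
\]
where the argument of $\Lambda$ is extended evenly and periodically. Consider the
compact map
\[
\mathcal T_G(z)(t)=\bigl(0,\,z_2(0)-z_1(\ell)\bigr)
+\int_0^t\bigl(z_2,\,3z_1+af'G(z)\bigr).
\]
A fixed point is a pair $(v,v')$ with $v''-3v=af'G$ and $v(0)=v(\ell)=0$. The odd
periodic extension of $v$ gives a solution of \eqref{CE} with $W=v\,dt$. By Lemma
\ref{lem:Lich}(c), $\gamma^{-1}\mathcal T_G(\gamma\,\cdot)\to\mathcal T_{G_0}$ as
$\gamma\to\infty$. By Lemma \ref{lem:stab}, it suffices to show that
$\mathcal T_{G_0}$ has nonzero index on the unit ball.

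First deform $z_1(\ell)$ linearly into $h(z_2(0))$. The two agree at any fixed
point of this homotopy. Then multiply the integral by a parameter going from $1$
to $0$. Along both homotopies, a fixed point has $z_1(0)=0$ and $h(z_2(0))=0$. So
$z(0)=0$, and $z\equiv0$ by Gronwall's lemma. The final map takes values in the
line of constants $(0,s)$, on which $I-\mathcal T$ is $h$. The index is therefore
$\pm1$, which proves (ii).\qed

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}
The two cases of the theorem depend on whether the following holds:
\begin{equation}\label{flow}
\text{there are $c>0$ and a nonzero $X\in W^{1,p}$ with }\
|LX|\le c\,df(X)\ \text{ a.e.}
\end{equation}

\subsection{The spherical case}
We use the following theorem of Lelong-Ferrand \cite{LF}; see also
\cite[Theorem 11.12]{Mar}. \emph{If $M$ is not homeomorphic to $\mathbb S^n$, then
for each $H$ the $H$-quasiconformal homeomorphisms of $M$ form a precompact subset
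of $C^0(M,M)$.} We apply it only to diffeomorphisms $\phi$ for which
$|d\phi(v)|/|d\phi(v')|$ is uniformly bounded, over unit vectors $v,v'$ at the same
point.

\begin{Lemma}\label{lem:sphere}
If \eqref{flow} holds, then $M$ is homeomorphic to $\mathbb S^n$, and $X$ does not
vanish identically on any nonempty open set.
\end{Lemma}

\begin{proof}
Mollify $X$ in charts and use a partition of unity. Since $p>n$, the commutators
with $L$ tend to $0$ uniformly. We obtain smooth fields $X_j\to X$, uniformly,
with
\[
|LX_j|\le c\,df(X_j)+\eps_j,\qquad 0<\eps_j\to0 .
\]
Let $\phi_j^t$ be the flow of $X_j$. For unit vectors $v,v'$ at $x$,
\[
\frac d{dt}\log\frac{|d\phi_j^t(v)|}{|d\phi_j^t(v')|}\le|LX_j|(\phi_j^t(x))
\le c\,\frac d{dt}f(\phi_j^t(x))+\eps_j .
\]
So the maps $\phi^t_j$ with $0\le t\le1/\eps_j$ are uniformly quasiconformal.

As $X$ is not a conformal Killing field, $df(X)>0$ at some point $x_0$. Also
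$df(X_j)\ge-\eps_j/c$ everywhere. Hence there is $\delta>0$ such that, for large
$j$,
\begin{equation}\label{drift}
f(\phi_j^t(x_0))\ge f(x_0)+\delta-t\eps_j/c\qquad\text{for }t\ge1 .
\end{equation}
If $M$ is not a sphere, our family of maps is totally bounded. Given $\rho>0$,
there is then $m$ such that, for every large $j$, two of
$\phi_j^0,\phi_j^1,\dots,\phi_j^m$ are uniformly $\rho$-close. So $\phi^t_j$ is
$\rho$-close to the identity for some $t\in[1,m]$. This contradicts \eqref{drift}
when $\rho$ is small and $j$ is large.

For the second statement, let $L_0$ be the Euclidean conformal Killing operator.
On the unit ball, the trace-free Korn inequality \cite{Da} reads
$\|Y\|_{H^1}\le C(\|L_0Y\|_{L^2}+\|Y\|_{L^2})$. The kernel of $L_0$ consists of
polynomials. So by Rellich's theorem the last term can be dropped for fields
vanishing on the ball of radius $\frac12$.

Suppose that $X=0$ on a geodesic ball $B(x,r/2)$. Rescale $B(x,r)$ to unit size in
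normal coordinates and use $|LX|\le C|X|$. This gives
$\|X\|_{H^1}\le Cr\|X\|_{H^1}$. Hence $X=0$ on $B(x,r)$, provided that $r\le r_0$
for some $r_0>0$ independent of $x$. By iteration and connectedness, $X\equiv0$,
a contradiction.
\end{proof}

Taking $X=\nabla f$ shows that \eqref{Ngcond} can hold only on a sphere.

Now assume \eqref{flow}, and that $g$ has no local conformal Killing field. On an
open set where $df(X)=0$ we would have $LX=0$, hence $X=0$, contrary to Lemma
\ref{lem:sphere}. So $\{df(X)>0\}$, and with it $\Omega$, is dense in $M$.
Proposition \ref{prop:test} with $\eta=0$ now gives assertion (ii) of Theorem
\ref{thm:all}.

\subsection{Two lemmas}
It remains to prove assertion (i) when \eqref{flow} fails.

\begin{Lemma}\label{lem:HB}
Suppose that \eqref{flow} fails. For all $a,\eps>0$ there are a smooth function
$m$ and a smooth TT-tensor $\sigma_0$ with $|\sigma_0+\K m|<\eps m$ on $M$.
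\end{Lemma}

\begin{proof}
Otherwise the linear space of pairs $(\sigma_0+\K m,m)$ misses the open convex
cone $\{(S,m):|S|<\eps m\}$ in $\B\times C^0(M)$. By the Hahn--Banach theorem,
some nonzero pair of measures $(\Theta,\nu)$ vanishes on this space and is
nonnegative on the cone. The second property gives $\eps|\Theta|\le\nu$.

Since $\Theta$ annihilates smooth TT-tensors, $\Pi\Theta=0$. That is, $\Theta=LX$
with $X=P^{-1}\Div\Theta$. Testing on $(\K m,m)$ and using \eqref{ibp} gives
$\nu=2a\kappa\,df(X)$. In particular $X\ne0$.

The operator $P^{-1}\Div$ has order $-1$. It maps measures to $L^q$ for
$q<\frac n{n-1}$, and $L^q$ to $W^{1,q}$ for $1<q<\infty$. As
$|\Theta|\le C|X|$, a bootstrap gives $X\in W^{1,p}$. Thus \eqref{flow} holds with
$c=2a\kappa/\eps$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:indep}
Let $A\subset\Omega$ be a small closed geodesic ball. There are smooth functions
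$\lambda,\mu$ supported in $A$ such that $\K\lambda$ and $\K\mu$ are linearly
independent at every point of $A$.
\end{Lemma}

\begin{proof}
We first show that for each $x\in A$ the map $\lambda\mapsto\K\lambda(x)$ sends
$C_c^\infty(\operatorname{int}A)$ onto $\Sb_x$. Let $E\in\Sb_x$ be orthogonal to its
range. The operator $\K$ is a classical pseudodifferential operator of order
$-1$. Paired with $E$, its principal symbol at $x$ is a nonzero constant times
\begin{equation}\label{symbol}
|\xi|^{-4}\Bigl(|\xi|^2E(\xi,df)-\frac{n-2}{2(n-1)}\langle\xi,df\rangle
E(\xi,\xi)\Bigr).
\end{equation}
In normal coordinates at $x$, its kernel paired with $E$ is therefore
$q(y)+o(|y|^{1-n})$. Here $q$ is odd and homogeneous of degree $1-n$, and its
Fourier transform is a nonzero multiple of \eqref{symbol}.

This paired kernel vanishes for $y\in\operatorname{int}A\setminus\{x\}$. So $q$
vanishes on an open half-space, even if $x\in\partial A$. Being odd, $q$ vanishes
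identically, and so does \eqref{symbol}. Since $df(x)\neq0$, the irreducible
polynomial $|\xi|^2$ divides $E(\xi,\xi)$. As $E$ is trace-free, $E=0$.

By compactness, there is a finite-dimensional space
$\mathcal V\subset C_c^\infty(\operatorname{int}A)$ on which these maps are onto for
all $x$ in an open set $A'\supset A$. The equation
$s\K\lambda(x)+t\K\mu(x)=0$ then defines a submanifold of
$\mathcal V^2\times A'\times\mathbb{RP}^1$ of codimension
$\operatorname{rank}\Sb=\frac{n(n+1)}2-1>n+1$. Its projection to $\mathcal V^2$ has
measure zero, and any pair outside this projection will do.
\end{proof}

\subsection{Construction of many solutions}
We first build a model nonlinearity with $J$ nondegenerate fixed points. We then
approximate it weakly by nonlinearities $|\sigma+\zeta|$, with $\sigma$ a rapidly
oscillating TT-tensor. Layered oscillations compatible with a differential
constraint go back to compensated compactness \cite{Ta}. Concentrating the
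correction on a small set is in the spirit of Alberti's theorem \cite{Al}.
Oscillating TT-tensors were used in the conformal method, for another purpose, by
Touati \cite{To}.

An \emph{integrand} is a function $\Psi$ on $\Sb$ that is measurable in the base
point, $1$-Lipschitz on the fibres, and bounded on the zero section. It defines a
compact map $\K\Psi:\zeta\mapsto\K(\Psi(\zeta))$ of $\B$. We call $\Psi$
\emph{$J$-fold} if $\K\Psi$ has nonzero index on each of $J$ pairwise disjoint
bounded open sets.

Suppose that integrands $\Psi_j$ satisfy $\Psi_j(\zeta)\to\Psi(\zeta)$ weak-$*$ in
$L^\infty$ for every $\zeta\in\B$. Then $\K\Psi_j\to\K\Psi$, and Lemma
\ref{lem:stab} shows that
\begin{equation}\label{open}
\text{if $\Psi$ is $J$-fold, then so is $\Psi_j$ for large $j$.}
\end{equation}

\emph{\textbf{Step 1.} The model.} Since $\K$ is proportional to $a$, we can take
$A,\lambda,\mu$ in Lemma \ref{lem:indep} independent of $a$. On $A$, put
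$e_1=\K\lambda$ and $e_2=\K\mu$. Let $e^1,e^2$ be the dual basis of their span, and
let $E_0=\lambda e^1+\mu e^2$. This section is proportional to $1/a$. Choose $a_0$
so that $|E_0|\le\frac12$ for $a\ge a_0$, and fix $a\ge a_0$ and $J\geq1$. The
functions on $\Sb$ defined in this step are extended by zero over $M\setminus A$.

Let $Q=\{0,J+1\}\cup\{j\pm\frac13:1\le j\le J\}$. A compactly supported continuous
piecewise affine function with corners in $Q$ is a linear combination of the
functions $|s-r|$, $r\in Q$. It can take arbitrary constant values on the
intervals $[j-\frac13,j+\frac13]$. Hence the matrix $(|j-r|)_{1\le j\le J,\,r\in Q}$
has rank $J$, and there are numbers $b_r$ with
\[
\sum_rb_r|j-r|=j,\qquad\sum_rb_r\sgn(j-r)=0\qquad(1\le j\le J).
\]
For small $\eps>0$, put
\[
t_j=\sum_r|j-r|,\qquad u_j=j\lambda+\eps t_j\mu,\qquad\zeta_j=\K u_j,\qquad
\rho_r(\zeta)=\frac{|\zeta-re_1|}{|e_1|}.
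\]
The $\zeta_j$ are distinct, and $\langle E_0,\zeta_j\rangle=u_j$. Uniformly on $A$,
\[
\rho_r(\zeta_j)=|j-r|+O(\eps),\qquad
D\rho_r(\zeta_j)=\sgn(j-r)\frac{e_1}{|e_1|^2}+O(\eps),
\]
where $D$ is the gradient along the fibres. By the rank property, there are
continuous functions $\alpha_r=1+O(\eps)$ and $\beta_r=b_r\lambda+O(\eps)$ on $A$
such that
\[
\Psi_0=\sum_r\beta_r\rho_r,\qquad
\Psi_1=\sum_r\alpha_r\rho_r-\eps^{-1}\langle e^2,\cdot\rangle
\]
satisfy $\Psi_0(\zeta_j)=u_j$ and $\Psi_1(\zeta_j)=0$ for all $j$. Moreover
$D\Psi_0(\zeta_j)=O(\eps)$. Fix $\eps$ so small that $\alpha_r\ge\frac12$ and that the
derivative of $\K\Psi_0$ at each $\zeta_j$ has norm less than $1$. Consider
\[
\Psi=(1-\gamma)\langle E_0,\cdot\rangle+\gamma(\Psi_0+\Gamma\Psi_1).
\]
For all $\gamma$ and $\Gamma$, each $\zeta_j$ is a fixed point of $\K\Psi$. The map
$\K\Psi$ is $C^1$ near $\zeta_j$, because $\zeta_j-re_1$ has no zero on $A$.

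The derivatives of $I-\K\Psi$ at the $\zeta_j$ are compact perturbations of $I$.
They are affine in each parameter, and invertible at $(\gamma,\Gamma)=(1,0)$. By
the spectral theory of compact operators, for $\gamma=1$ they are invertible for
all $\Gamma$ outside a discrete set. Fix such a $\Gamma$ with
$\beta_r+\Gamma\alpha_r\ge0$ for all $r$. They are then invertible for all $\gamma$
outside a discrete set. For such a $\gamma>0$, small enough, $\Psi$ has the form
\begin{equation}\label{mix}
\Psi(\zeta)=\sum_i\theta_i|\zeta+\Xi_i|+\langle E,\zeta\rangle+b,\qquad
\theta_i\ge0,\quad\sum_i\theta_i+|E|\le1,
\end{equation}
with bounded measurable coefficients and $b=0$. Each $\zeta_j$ is an isolated fixed
point of index $\pm1$. So $\Psi$ is a $J$-fold integrand.

\medskip
\emph{\textbf{Step 2.} Reduction to one term.} Write $E=|E|U$, with $U$ a
measurable section of unit length. Put $\theta=1-\sum\theta_i$ and
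$\theta_\pm=(\theta\pm|E|)/2\ge0$. As $s\to\infty$,
\[
\theta_+|\zeta+sU|+\theta_-|\zeta-sU|-\theta s\longrightarrow\langle E,\zeta\rangle .
\]
By \eqref{open}, we may therefore assume that $E=0$ and $\sum\theta_i=1$ in
\eqref{mix}.

Cut $M$ into small cells, and split each cell in proportion to the means of the
$\theta_i$ on it. This gives partitions $M=\bigcup_iM_i^j$ with
$\mathbf 1_{M_i^j}\to\theta_i$ weak-$*$. The integrands
$|\zeta+\sum_i\mathbf 1_{M^j_i}\Xi_i|+b$ then converge to $\Psi$ in the sense
required for \eqref{open}. Fix a large $j$, and approximate the coefficients
boundedly and almost everywhere by continuous ones. We obtain a $J$-fold integrand
\[
|\zeta+\Xi|+b\qquad\text{with $\Xi$ and $b$ continuous.}
\]

\emph{\textbf{Step 3.} Translation.} Cover $M$ by finitely many coordinate balls in
which the bundles $\Sb^i$ span $\Sb$, and use a partition of unity. This gives a
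constant $C_0=C_0(g)$ with the following property. Every $Y\in\B$ is a finite sum
of continuous compactly supported sections $Z_l$ of these bundles, with
$\sum|Z_l|\le C_0|Y|$. If $\beta\ge C_0|Y|$ is continuous, we can add pairs of
opposite sections to achieve $\sum|Z_l|=\beta$.

By Lemma \ref{lem:HB}, choose $(\sigma_0,m)$ such that $S_0=\sigma_0+\K m$ satisfies
$2C_0|S_0|<m$. After multiplying this pair by a large constant,
\[
Y=\Xi-S_0\quad\text{and}\quad\beta=b+m\qquad\text{satisfy}\qquad\beta\ge C_0|Y| .
\]
For $\zeta=\zeta'+\K m$ we have
\[
\K\bigl(|\zeta+\sigma_0+Y|+\beta\bigr)=\K\bigl(|\zeta'+\Xi|+b\bigr)+\K m .
\]
The two maps are conjugate by a translation, so $|\zeta+\sigma_0+Y|+\beta$ is
$J$-fold. Decompose $Y$ and $\beta$ as above and smooth the pieces. By
\eqref{open}, there are layered tensors $Z_1,\dots,Z_I$ such that
\begin{equation}\label{layers}
\Bigl|\zeta+\sigma_0+\sum_lZ_l\Bigr|+\sum_l|Z_l|\qquad\text{is $J$-fold.}
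\end{equation}

\emph{\textbf{Step 4.} Replacing a layered tensor by a TT-tensor.} Let $\Xi'$ and
$\beta'$ be continuous, and let $Z$ be layered. We claim that if
$|\zeta+\Xi'+Z|+\beta'+|Z|$ is $J$-fold, then so is $|\zeta+\Xi'+\sigma'|+\beta'$ for
some smooth TT-tensor $\sigma'$.

Let $\chi\ge0$ be smooth and $1$-periodic, with mean $1$ and support in
$[0,\delta]+\mathbb Z$. Put $h=1-\chi$ and $S=\zeta+\Xi'+Z$. The quantity
$|S-\chi Z|-|S|-\chi|Z|$ vanishes off the support of $\chi$, and its absolute value
is at most $2|S|$. Hence
\[
\Bigl|\int_0^1|\zeta+\Xi'+h(s)Z|\,ds-|S|-|Z|\Bigr|\le2\delta|S| .
\]
By \eqref{open}, the integrand $\int_0^1|\zeta+\Xi'+h(s)Z|\,ds+\beta'$ is $J$-fold
for small $\delta$. By Lemma \ref{lem:osc}, it is the weak-$*$ limit of
$|\zeta+\Xi'+\Pi(h(j\psi)Z)|+\beta'$. A second use of \eqref{open} proves the claim.

\medskip
\emph{\textbf{Step 5.} Conclusion.} Apply Step 4 to each of $Z_1,\dots,Z_I$ in turn,
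starting from \eqref{layers}. We obtain a smooth TT-tensor $\sigma$ such that
$|\zeta+\sigma|$ is $J$-fold. By \eqref{open}, we may perturb it so that
$\sigma\not\equiv0$. Thus $H_\sigma$ has nonzero index on $J$ disjoint open sets. By
\eqref{blow} and Lemma \ref{lem:stab}, so does $k^{-1}T_{k\sigma}(k\,\cdot)$ for all
large $k$. By Step 1 of Section \ref{sec:degree}, the resulting fixed points give
$J$ distinct solutions of \eqref{CE} for $(g,\tau^a,k\sigma)$. This completes the
proof of Theorem \ref{thm:all}.\qed

\end{document}
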